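\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inte}{\operatorname{int}}
\title{\textbf{Hyperbolic Polars of Riesz Kernels}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The Riesz kernel of a hyperbolic polynomial is the base density of its exponential family. We show that this kernel inherits hyperbolicity. For a complete hyperbolic polynomial in $d$ variables, with $d+r\geq4$, and any exponent $\alpha>d+r-2$, the $r$-th polars of the kernel are hyperbolic polynomials. Their cones contain the interior of the cone of sufficient statistics. In particular, the kernel is log-concave for $\alpha>d$, and it defines a self-concordant barrier for $\alpha>d+1$. Our bound is optimal for $d=2$, and within a factor of two for all $d$ and $r$.
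\end{abstract}

\section{Introduction}

A hyperbolic polynomial $f$ in $d$ variables determines a pair of dual convex cones. The cone $C$ of canonical parameters is described by $f$ itself. The cone $K$ of sufficient statistics is described by the \emph{Riesz kernel} $q_\alpha$, which is the inverse Laplace transform of $f^{-\alpha}$. Much is known about $f$, since everything follows from real-rootedness. This paper establishes a real-rootedness property of $q_\alpha$.

The model for this is the Gaussian family. There $f$ is the determinant of a symmetric matrix, and $q_\alpha$ is again a power of the determinant. For a general $f$, the kernel is given by an oscillatory integral, and even its sign is not evident. Micha{\l}ek, Sturmfels, Uhler and Zwiernik \cite[Conjecture 3.5]{MSUZ} conjectured that $q_\alpha\geq0$ for large $\alpha$. That would turn their hyperbolic exponential families into statistical models, and it would supply a converse to a theorem of Scott and Sokal \cite{SS}. The conjecture was proved for elementary symmetric polynomials by Kozhasov, Micha{\l}ek and Sturmfels \cite{KMS}, and in general by Wei \cite[Theorem 1.1]{Wei}. Wei compares $q_\alpha$ with its saddle point approximation, and he obtains positivity and strict log-concavity for $\alpha\geq4096\,d^2$.

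We show that positivity and log-concavity belong to an infinite hierarchy, in which each step costs one unit of $\alpha$. The \emph{$r$-th polar} of $q_\alpha$ at a point $\sigma$ is the form $\eta\mapsto D_\eta^rq_\alpha(\sigma)$ of degree $r$. Our main result (Theorem~\ref{thm:main}) says that this form is hyperbolic when $\alpha>d+r-2$. For small $r$, and $d+r\geq 4$, it gives the following.
\[
\begin{array}{c|c|l}
r&\text{exponent}&\text{property of the Riesz kernel}\\ \hline
0&\alpha>d-2&q_\alpha\text{ is nonnegative}\\
1&\alpha>d-1&q_\alpha\text{ increases in the directions of }K\\
2&\alpha>d&q_\alpha\text{ is log-concave}\\
3&\alpha>d+1&-\log q_\alpha\text{ is a self-concordant barrier for }K
\end{array}
\]
These bounds do not depend on the degree of $f$.

In Section~\ref{sec:slices} we state the theorem, and we write the polars as integrals over an affine slice of $C$. Section~\ref{sec:line} treats integrals in one variable. Their real and imaginary parts interlace, much like orthogonal polynomials and functions of the second kind. Here we rely on Kwa\'snicki's theorem on bell-shaped densities \cite{Kw}.

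Section~\ref{sec:step} is the core of the paper. We prove that interlacing survives one more integration, at the cost of one order. The argument uses John's equation \cite{John}, in the guise of a closed differential form on a space of lines as in Gel'fand, Graev and Shapiro \cite{GGS}. A Poincar\'e--Hopf count shows that a period of this form cannot vanish. In Section~\ref{sec:polars} we deduce the main theorem and its applications to convexity.

Section~\ref{sec:optimal} concerns the optimal exponent. We expect it to be $d/2+r-1$, and we do not prove this for $d\geq3$. The source of that number is the following example.

\begin{example}\label{ex:lorentz}
Let $f=\theta_1^2-\theta_2^2-\cdots-\theta_d^2$. Its Lorentz cone is self-dual. For $\alpha>d/2-1$, the kernel is a positive multiple of $f(\sigma)^\nu$, where $\nu=\alpha-d/2$; see \cite{SS}. Take $\sigma=(1,0,\ldots,0)$ and $\eta=(\eta_1,\eta')$, and put $\lambda_\pm=\eta_1\pm|\eta'|$. Then $f(\sigma+t\eta)=(1+t\lambda_+)(1+t\lambda_-)$, so the $r$-th polar is a positive multiple of
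\[
\sum_{j=0}^r\binom{\nu}{j}\binom{\nu}{r-j}\lambda_+^j\lambda_-^{r-j}.
\]
For $\lambda_\pm=c\pm1$, this is $2^r$ times the Jacobi polynomial $P_r^{(\nu-r,\nu-r)}(c)$. Its zeros lie in $(-1,1)$ when $\nu>r-1$. In that case the polar is hyperbolic, and its cone contains $\inte K$. If $r\geq1$ and $r-2<\nu<r-1$, then the polar takes the negative value $\binom{\nu}{r}\lambda_+^r$ at the nonzero boundary points of $K$. \hfill$\diamondsuit$
\end{example}

\section{Riesz Kernels and Affine Slices}\label{sec:slices}

Let $f$ be a real homogeneous polynomial of degree $p$ in $d\geq2$ variables. It is \emph{hyperbolic} with respect to $\tau$ if $f(\tau)>0$ and $t\mapsto f(\theta+t\tau)$ has only real zeros for all $\theta\in\R^d$. Its \emph{hyperbolicity cone} $C$ consists of those $\theta$ for which these zeros are negative. It is an open convex cone, and $f$ is hyperbolic with respect to each of its points \cite{Ga59}. We assume that $f$ is \emph{complete}, meaning that $\overline C$ contains no line. This forces $p\geq2$. Let $K$ be the closed dual cone of $C$.

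For $x\in C$ and $y\in\R^d$ there is a factorization
\begin{equation}\label{eq:factor}
f(x+wy)=f(x)\prod_{j=1}^p(1+\lambda_jw),\qquad\lambda_1\geq\cdots\geq\lambda_p .
\end{equation}
The real numbers $\lambda_j$ are continuous in $(f,x,y)$ and positively homogeneous in $y$. By completeness, they are not all zero when $y\neq0$. Hence $|f(x+iy)|\geq c\,(1+|y|)$ for some $c>0$.

The \emph{Riesz kernel} $q_\alpha$ is the distribution for which $e^{-\langle x,\sigma\rangle}q_\alpha(\sigma)$ has the Fourier transform $y\mapsto f(x+iy)^{-\alpha}$. It does not depend on $x\in C$, and it is supported on $K$; see \cite{Ga51} or \cite[Theorem 3.4]{MSUZ}. It is homogeneous of degree
\[
\mu=p\alpha-d.
\]
Our lower bound on $|f|$ shows that $q_\alpha$ is locally square integrable for $2\alpha>d$. It also shows that $q_\alpha$ is of class $\mathcal C^s$ on $\R^d$ for $\alpha>d+s$. We write $D_\eta$ for the directional derivative.

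\begin{theorem}\label{thm:main}
Let $f$ be a complete hyperbolic polynomial in $d\geq2$ variables, let $r\geq0$ be an integer with $d+r\geq4$, and fix
\[
\alpha>d+r-2.
\]
Then $q_\alpha$ is a nonnegative function, of class $\mathcal C^r$ on $\inte K$. If $r\geq1$, then $q_\alpha$ is positive on $\inte K$. Moreover, for every $\sigma\in\inte K$, the polar
\[
P_\sigma(\eta)=D_\eta^rq_\alpha(\sigma)
\]
is hyperbolic with respect to $\sigma$, and its hyperbolicity cone contains $\inte K$.
\end{theorem}

The hypotheses imply $2\alpha>d+r$, and hence $\mu>r$. The proof will be completed in Section~\ref{sec:polars}. We begin by removing one variable.

Fix $\sigma\in\inte K$. The hyperplane $\mathcal A=\{\theta:\langle\theta,\sigma\rangle=1\}$ meets $C$ in a bounded convex set $D$. If $x\in D$ and $0\neq y\in\sigma^\perp$, then the line $x+\R y$ leaves $D$ in both directions. Thus $\lambda_1>0>\lambda_p$ in \eqref{eq:factor}, and we get
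\begin{equation}\label{eq:decay}
|f(x+iy)|\geq c\,(1+|y|^2)\qquad\text{for }y\in\sigma^\perp .
\end{equation}
The constant $c>0$ is locally uniform in $\sigma$, in $x$, and in the hyperbolic polynomial $f$.

\begin{lemma}\label{lem:slice}
If $2\alpha>d+r-1$, then $q_\alpha$ is of class $\mathcal C^r$ on $\inte K$. For $0\leq s\leq r$ we have
\begin{equation}\label{eq:slice}
D_\eta^sq_\alpha(\sigma)=\frac{(2\pi)^{1-d}}{|\sigma|\,\Gamma(\mu-s+1)}\int_{\sigma^\perp}\langle\eta,x+iy\rangle^s f(x+iy)^{-\alpha}\dd y .
\end{equation}
\end{lemma}

\begin{proof}
First let $\alpha>d+s$. The function $e^{-\langle x,\cdot\rangle}D_\eta^sq_\alpha$ is continuous and decays exponentially. Its Fourier transform is the integrand in \eqref{eq:slice}. By Fourier inversion on $\sigma^\perp$, its integral over the line $\R\sigma$ is $(2\pi)^{1-d}$ times the integral in \eqref{eq:slice}. By homogeneity, the same line integral equals $|\sigma|\,\Gamma(\mu-s+1)D_\eta^sq_\alpha(\sigma)$.

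Now choose $x$ to depend continuously on $\sigma$. As a distribution on $\inte K$, the left side of \eqref{eq:slice} is entire in $\alpha$. By \eqref{eq:decay}, the right side is continuous in $\sigma$ and holomorphic in $\alpha$ for $2\operatorname{Re}\alpha>d+r-1$. So the two sides agree in this half-plane. In particular, all distributional derivatives of order at most $r$ are continuous.
\end{proof}

It will suffice to study slices whose boundary is smooth and curved.

\begin{definition}\label{def:pair}
Let $f$ be a real polynomial on $\R^k$ that is positive on a bounded open convex set $D$ and vanishes on $\partial D$. We call $(f,D)$ a \emph{smooth pair} if
\begin{itemize}
\item[(1)] the restriction of $f$ to any line that meets $D$ has only real zeros;
\item[(2)] at each point of $\partial D$, the gradient of $f$ is nonzero, and the Hessian of $f$ is negative definite on the tangent space.
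\end{itemize}
\end{definition}

Smooth pairs restrict to smooth pairs on all affine subspaces that meet $D$. Recall that a hyperbolic polynomial $f$ is \emph{strictly hyperbolic} with respect to $x$ if $t\mapsto f(\theta+tx)$ has simple zeros for all $\theta\notin\R x$. The next lemma is known; cf.~\cite{NS}.

\begin{lemma}\label{lem:smooth}
If $f$ is strictly hyperbolic with respect to $x\in D$, then $(f|_{\mathcal A},D)$ is a smooth pair.
\end{lemma}

\begin{proof}
Condition (1) is \eqref{eq:factor}. Let $a\in\partial D$. Since the zeros are simple, $c_1=D_{x-a}f(a)$ is positive. Let $y\neq0$ be tangent to $\partial D$ at $a$. Suppose that $f$ vanishes on $a+\R y$. As $\theta$ moves along that line, $0$ remains a simple zero of $f(\theta+tx)$, so it remains the largest one. Then the line lies in $\overline D$, which is impossible. Hence $f(a+wy)=c_2w^m+\cdots$ with $c_2\neq0$ and $m\geq2$. The real-rooted polynomials $\varepsilon^{-1}f(a+\varepsilon(x-a)+\varepsilon^{1/m}wy)$ converge to $c_1+c_2w^m$ as $\varepsilon\downarrow0$. This limit is real-rooted, so $m=2$ and $c_2<0$.
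\end{proof}

\section{Interlacing on a Line}\label{sec:line}

Let $J=(a,b)$ be an interval, and let $\varphi$ be holomorphic on the strip $J+i\R$ and positive on $J$. Assume that $\varphi(x+iy)=O(|y|^{-s-1-\delta})$ for some $\delta>0$, locally uniformly in $x$. For $c\in J$ and $0\leq j\leq s$ we define
\begin{equation}\label{eq:H}
H_j[\varphi](c)=\frac{1}{j!}\int_{c+i\infty}^c(c-w)^j\varphi(w)\dd w=\frac{-i}{j!}\int_0^\infty(-iy)^j\varphi(c+iy)\dd y .
\end{equation}
We write $H_j=N_j-iL_j$ with $N_j$ and $L_j$ real. With the convention $H_{-1}=\varphi$, we have $H_j'=H_{j-1}$. Thus $N_j^{(j+1)}=\varphi>0$. Cauchy's theorem gives, for any $x\in J$,
\begin{equation}\label{eq:L}
L_j(c)=\frac{1}{2\cdot j!}\int_\R(c-x-iy)^j\varphi(x+iy)\dd y .
\end{equation}
So $L_j$ is a polynomial, and its coefficient of $c^j$ is $L_0/j!$. Passing from $\varphi(w)$ to $\varphi(-w)$ replaces $H_j(c)$ with $(-1)^{j+1}\overline{H_j(-c)}$.

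\begin{definition}
The function $\varphi$ is \emph{interlacing of order $s$} if $L_0>0$, the polynomial $L_s$ has $s$ simple zeros in $J$, and $N_sL_s'<0$ at each of these zeros.
\end{definition}

This property is invariant under positive scaling and under affine changes of the variable. For $s=0$ it just says that $L_0>0$.

\begin{lemma}\label{lem:wronski}
If $\varphi$ is interlacing of order $s$, then
\[
W_s:=\im\bigl(H_{s-1}\overline{H_s}\bigr)=N_s'L_s-N_sL_s'>0\qquad\text{on }J.
\]
\end{lemma}

\begin{proof}
Let $c_1,\ldots,c_s$ be the zeros of $L_s$. At these points the inequality holds by definition. Elsewhere, Lagrange interpolation gives
\[
\frac{N_s(c)}{L_s(c)}=\sum_{j=1}^s\frac{N_s(c_j)}{L_s'(c_j)}\cdot\frac1{c-c_j}+\frac{s!}{L_0}\,N_s[c_1,\ldots,c_s,c],
\]
where the bracket is a divided difference. Each term of the sum has a positive derivative. The derivative of the bracket is $N_s[c_1,\ldots,c_s,c,c]=\varphi(\xi)/(s+1)!>0$, for some $\xi\in J$.
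\end{proof}

We need two explicit instances. The second is the Lorentz polynomial, restricted to a line.

\begin{lemma}\label{lem:models}
The function $e^{w^2}$ on $J=\R$ is interlacing of every order. The function $(1-w^2)^{-A}$ on $J=(-1,1)$ is interlacing of order $s$ whenever $1\leq s<A$.
\end{lemma}

\begin{proof}
In both cases $L_0>0$, by \eqref{eq:L} with $x=0$. Integration by parts gives, respectively,
\begin{align}
2(j+1)H_{j+1}&=2cH_j-H_{j-1},\notag\\
(2A-2-j)(j+1)H_{j+1}&=2(A-1-j)\,cH_j-(1-c^2)H_{j-1},\label{eq:rec}
\end{align}
for $0\leq j<s$. These recursions show that $W_{j+1}$ is a positive multiple of $W_j$ on $J$. Since $W_0=\varphi L_0>0$, we get $W_s>0$. The polynomials $L_j$ satisfy the same recursions, with $L_{-1}=0$. Hence $L_j$ has the signs $(-1)^j$ and $+1$ at the two ends of $J$. At a zero of $L_j$ in $J$, the values of $L_{j+1}$ and $L_{j-1}=L_j'$ have opposite signs. By induction, $L_s$ has $s$ simple zeros in $J$. At those zeros $N_sL_s'=-W_s<0$.
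\end{proof}

Our next lemma reduces interlacing to the nonvanishing of $H_s$. Suppose that $J$ is bounded. Fix $c_0\in J$, and put $\varphi_t(w)=\varphi(w)\,e^{t(w-c_0)^2}$.

\begin{lemma}\label{lem:deform}
Suppose that $H_s[\varphi_t]$ has no zeros on $J$ for any $t\geq0$. Suppose also that one of the following conditions holds for the functions $\varphi_t$.
\begin{itemize}
\item[{\rm(i)}] For all $t\geq0$, the numbers $L_0$, $L_s(b)$ and $(-1)^sL_s(a)$ are positive.
\item[{\rm(ii)}] For each $t_1$ there is $\delta>0$ such that, for $0\leq t\leq t_1$, we have $N_s>0$ on $(b-\delta,b)$ and $(-1)^{s+1}N_s>0$ on $(a,a+\delta)$.
\end{itemize}
Then $\varphi$ is interlacing of order $s$.
\end{lemma}

\begin{proof}
The set of $t\geq0$ for which $\varphi_t$ is interlacing of order $s$ is open in $[0,\infty)$. It contains all large $t$. This follows from Lemma~\ref{lem:models}, because dominated convergence gives
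\[
t^{(j+1)/2}H_j[\varphi_t](c_0+c/\sqrt t)\longrightarrow\varphi(c_0)\,H_j[e^{w^2}](c)\qquad\text{as }t\to\infty,
\]
locally uniformly in $c$. It remains to see that the set is closed.

Take a convergent sequence in the set. For each member, the zeros $c_1<\cdots<c_s$ of $L_s$ satisfy $(-1)^{s-j}N_s(c_j)<0$. Either of (i) and (ii) keeps these zeros in a compact subset of $J$, so we may assume that they converge. In the limit $L_s(c_j)=0$, and hence $N_s(c_j)\neq0$. The values $N_s(c_j)$ therefore still alternate strictly, and the $c_j$ stay distinct.

Finally, $L_0\geq0$ in the limit, and we must exclude $L_0=0$ in case (ii). That would give $L_s\equiv0$. But $N_s$ changes sign between $c_s$ and $b$, or between $a$ and $b$ if $s=0$. So $H_s$ would have a zero.
\end{proof}

We now use the following theorem of Kwa\'snicki \cite{Kw}: if a smooth probability density is an extended generalized gamma convolution, then its $s$-th derivative changes sign exactly $s$ times, for every $s$. This applies to the convolution $\rho$ of a normal density with finitely many gamma densities and their reflections.

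For such a $\rho$, the derivative $\rho^{(s)}$ has exactly $s$ real zeros, and they are simple. Indeed, we can write $\rho$ as the convolution of a normal density with a density $\tilde\rho$ of the same kind. Up to a positive factor, $\rho^{(s)}$ is then the two-sided Laplace transform of a function with the same signs as $\tilde\rho^{(s)}$. Descartes' rule of signs \cite[Part V]{PS} bounds the number of its real zeros by $s$, counting multiplicities.

\begin{proposition}\label{prop:line}
Let $(f,J)$ be a smooth pair on $\R$, and let $Q$ be a real quadratic polynomial with positive leading coefficient. Then $\varphi=f^{-\alpha}e^Q$ is interlacing of order $s$ for all integers $0\leq s<\alpha$.
\end{proposition}

\begin{proof}
The functions $\varphi_t$ have the same form as $\varphi$. So it suffices to check, for $\varphi$ itself, that $H_s$ has no zeros and that the inequalities in Lemma~\ref{lem:deform}(i) hold.

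Fix $c\in J$. Since $f$ is real-rooted, we have $\varphi(c+iy)=\varphi(c)\int e^{-iyu}\rho(u)\dd u$, with $\rho$ as above. This density is positive everywhere, so $L_0=\pi\varphi(c)\rho(0)>0$. The same argument applies to $(b-w)^s\varphi(w)$ and $(w-a)^s\varphi(w)$, because $a$ and $b$ are zeros of $f$ and $s<\alpha$. By \eqref{eq:L}, this gives $L_s(b)>0$ and $(-1)^sL_s(a)>0$.

Put $g=\rho^{(s)}$. From \eqref{eq:H} we find
\[
H_s(c)=\frac{(-1)^{s+1}\varphi(c)}{s!}\Bigl({\rm p.v.}\!\int\frac{g(u)}u\dd u+i\pi g(0)\Bigr).
\]
Suppose that $g(0)=0$. Let $R$ be the monic polynomial of degree $s-1$ that vanishes at the other zeros of $g$. As $g$ is orthogonal to all polynomials of degree less than $s$, we have
\[
R(0)\int\frac{g(u)}u\dd u=\int\frac{g(u)R(u)}u\dd u .
\]
The integrand on the right does not change sign. Hence $H_s(c)\neq0$.
\end{proof}

\section{Adding One Dimension}\label{sec:step}

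Fix an integer $n\geq2$ and an exponent $\alpha>n$. We say that a function is \emph{admissible} on $\R^k$ if it has the form $F=f^{-\alpha}e^Q$. Here $(f,D)$ is a smooth pair, and $Q$ is a real polynomial of degree two with positive definite quadratic part. Such an $F$ is holomorphic on $D+i\R^k$, and it has Gaussian decay in the imaginary directions. Its restriction to an affine subspace that meets $D$ is again admissible.

Let $z_1$ be any nonconstant real affine function, and extend it to affine coordinates $(z_1,z')$. The \emph{marginal} of $F$ along $z_1$ is
\[
\varphi(w)=\int_{\R^{k-1}}F(w,x'+iy')\dd y',\qquad\text{where }(\operatorname{Re}w,x')\in D.
\]
By Cauchy's theorem, this does not depend on $x'$. It is holomorphic on the strip over $J=z_1(D)$. Another choice of $z'$ only multiplies it by a positive constant.

\begin{theorem}\label{thm:marginal}
Let $1\leq k\leq n+1$. Every marginal of an admissible function on $\R^k$ is positive on $J$ and is interlacing of all orders $s\leq n+1-k$.
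\end{theorem}

We use induction on $k$. The case $k=1$ is Proposition~\ref{prop:line}. For the rest of this section, let $k\geq2$, fix $s\leq n+1-k$, and assume the theorem in dimension $k-1$.

Write the coordinates as $(z_1,z_2,u)$ with $u\in\R^{k-2}$. Let $\Delta$ be the projection of $D$ to the $(z_1,z_2)$-plane. Its boundary is smooth and strictly convex. Let $\Phi(z_1,z_2)$ be the integral of $F$ over the imaginary directions in $u$. The restriction of $\Phi$ to a line that meets $\Delta$ is a marginal of an admissible function on $\R^{k-1}$. The induction hypothesis therefore says:
\begin{equation}\label{eq:hyp}
\text{on every line that meets $\Delta$, the function $\Phi$ is interlacing of order $s+1$.}
\end{equation}
The marginal we wish to understand is $\varphi(w)=\int\Phi(w,x+iy)\dd y$. It is positive on $J$, by \eqref{eq:hyp} for the lines on which $z_1$ is constant.

Fix $c\in J$. The line $z_1=c$ meets $\Delta$ in a chord $\{c\}\times(x_-,x_+)$. We restrict $\Phi$ to the line of slope $v$ through the point $(c,x)$ of this chord, and we set
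\[
\varphi_{x,v}(w)=\Phi\bigl(w,\,x+v(w-c)\bigr),\qquad G_j(x,v)=H_j[\varphi_{x,v}](c),\qquad\Lambda_j(x,v)=L_j[\varphi_{x,v}](c).
\]
Thus $\Lambda_j=-\im G_j$. Differentiation in \eqref{eq:H} gives John's equation
\begin{equation}\label{eq:john}
\partial_vG_s=-(s+1)\,\partial_xG_{s+1}.
\end{equation}
Put $E_j(x)=H_j[\Phi(c,\cdot)](x)$. The substitution $y\to y/|v|$ in \eqref{eq:H} shows that
\begin{equation}\label{eq:ends}
v^{j+1}G_j\to E_j\ \text{ as }v\to+\infty,\qquad v^{j+1}G_j\to\overline{E_j}\ \text{ as }v\to-\infty,
\end{equation}
locally uniformly in $x$. We may therefore define
\[
T(x,v)=(s+1)\int_v^\infty G_{s+1}(x,v')\dd v'\qquad\text{on the strip }(x_-,x_+)\times\R .
\]
From \eqref{eq:john}, and from Fubini's theorem with the substitution $y_2=vy$, we obtain
\begin{equation}\label{eq:T}
T_x=G_s,\qquad T_v=-(s+1)G_{s+1},\qquad T(x,-\infty)=-iH_s[\varphi](c).
\end{equation}
By \eqref{eq:hyp} and Lemma~\ref{lem:wronski}, the numbers $T_x$ and $T_v$ are linearly independent over $\R$. So $T$ is a local diffeomorphism from the strip to $\C$. We want to show that it takes different values at the two ends of the strip. This requires control along the two sides.

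\begin{lemma}\label{lem:scale}
Let $(\zeta,\xi)\in\R\times\R^{k-1}$ be affine coordinates centered at a point of $\partial D$. Assume that $\zeta=0$ is the tangent hyperplane there, and that $\zeta>0$ on $D$. There are a constant $\kappa_0>0$ and a positive definite quadratic form $g$ such that
\[
\varepsilon^\alpha F(\varepsilon\zeta,\sqrt\varepsilon\,\xi)\longrightarrow\kappa_0\,(\zeta-g(\xi))^{-\alpha}\qquad\text{as }\varepsilon\downarrow0,
\]
locally uniformly on the tube over $\{\zeta>g(\xi)\}$. For real parts in a compact subset of this region, and small $\varepsilon$, the left side is bounded in modulus by a constant times $(1+|\im\zeta|+|\im\xi|^2)^{-\alpha}$.
\end{lemma}

\begin{proof}
The limit follows from Taylor's formula and Definition~\ref{def:pair}(2). For the bound, write the argument of $F$ as $x+iy$, with $y=(\varepsilon y_0,\sqrt\varepsilon\,y')$. We denote positive constants by $c_j$. The polynomial $w\mapsto f(x+wy)$ is real-rooted, and $|1+i\lambda|\geq(1+|\lambda|)/\sqrt2$ for real $\lambda$. Hence
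\begin{equation}\label{eq:coeff}
|f(x+iy)|\geq c_1\bigl(f(x)+|D_yf(x)|+|D_y^2f(x)|\bigr).
\end{equation}
For $|y|\leq\delta$ and small $\varepsilon$, the three terms on the right are at least
\[
c_2\varepsilon,\qquad\varepsilon\,(c_2|y_0|-c_3|y'|),\qquad\varepsilon\,(c_2|y'|^2-c_3\delta|y_0|).
\]
If $\delta$ is small, this gives $|f(x+iy)|\geq c_4\varepsilon\,(1+|y_0|+|y'|^2)$, as required.

For $|y|>\delta$, Definition~\ref{def:pair}(2) bounds the right side of \eqref{eq:coeff} from below by a positive constant. So $F(x+iy)=O(e^{-c_5|y|^2})$. This suffices, since $1+|y_0|+|y'|^2=O((1+|y|^2)/\varepsilon)$.
\end{proof}

We apply this at the point of $\partial D$ that lies over $(c,x_+)$. Let $v_+$ be the slope of the tangent to $\partial\Delta$ at $(c,x_+)$, and put $\xi=z_1-c$ and $\zeta=x_++v_+\xi-z_2$. After a translation and a shear in $u$, which do not change $\Phi$, the quadratic form in Lemma~\ref{lem:scale} is $\kappa\xi^2+g_1(u)$ with $\kappa>0$. Integrating out $u$ yields, in the coordinates $(\xi,\zeta)$,
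\begin{equation}\label{eq:model}
\varepsilon^A\,\Phi(\sqrt\varepsilon\,\xi,\varepsilon\zeta)\longrightarrow\kappa_1(\zeta-\kappa\xi^2)^{-A},\qquad\text{where }A=\alpha-\frac{k-2}2\ \text{ and }\ \kappa_1>0.
\end{equation}
The assumptions $\alpha>n\geq s+k-1$ and $n\geq2$ imply
\begin{equation}\label{eq:numerics}
2\alpha>s+k,\qquad A>s+1,\qquad\gamma:=A-\frac{s+1}2>1 .
\end{equation}
Consider a line $\zeta=\zeta_0-m\xi$ that meets $\{\zeta>\kappa\xi^2\}$. By the first inequality in \eqref{eq:numerics} and the bound in Lemma~\ref{lem:scale}, we can pass to the limit \eqref{eq:model} under the integrals \eqref{eq:H} and \eqref{eq:L} on this line, for $j\leq s+1$. The convergence is locally uniform in the line. By the second inequality and Lemma~\ref{lem:models}, the limit function is interlacing of order $s+1$ on the line.

\begin{lemma}\label{lem:side}
There is $M>0$ such that the following holds for all small $\varepsilon>0$ and $x=x_+-\varepsilon$. If $v\geq v_++M\sqrt\varepsilon$, then $c$ is larger than all zeros of $L_{s+1}[\varphi_{x,v}]$. If $v\leq v_+-M\sqrt\varepsilon$, then $c$ is smaller than all these zeros.
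\end{lemma}

\begin{proof}
By the symmetry $z_1\to-z_1$, it suffices to prove the first claim. If it fails, then it fails along a sequence with $\varepsilon\to0$ and $(v-v_+)/\sqrt\varepsilon\to+\infty$. We may assume that $\delta=v-v_+$ converges in $[0,\infty]$.

Suppose that the limit is not $0$. Parametrize the lines by arc length, in the direction of increasing $z_1$. They converge to a line that meets $\Delta$ and leaves it at $(c,x_+)$. By \eqref{eq:L}, the polynomials $L_{s+1}$ converge to that of the limit line. By \eqref{eq:hyp}, the latter has degree $s+1$, and all its zeros lie inside the chord. This is a contradiction.

If $\delta\to0$, then we use \eqref{eq:model} with $\delta^2$ in place of $\varepsilon$. The rescaled lines $\zeta=\varepsilon/\delta^2-\xi$ converge to $\zeta=-\xi$. The rescaled zeros converge to points of the open interval $(-1/\kappa,0)$, while $c$ corresponds to $\xi=0$. This is again a contradiction.
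\end{proof}

\begin{lemma}\label{lem:corner}
Fix $M>0$. For all small $\varepsilon>0$, we have $T/T_x\notin(-\infty,0]$ at the points with $x=x_+-\varepsilon$ and $|v-v_+|\leq M\sqrt\varepsilon$.
\end{lemma}

\begin{proof}
Put $g_j(m)=\kappa_1H_j[(1-m\xi-\kappa\xi^2)^{-A}](0)$. By \eqref{eq:model},
\[
G_j(x_+-\varepsilon,\,v_++m\sqrt\varepsilon)=\varepsilon^{(j+1)/2-A}\bigl(g_j(m)+o(1)\bigr)\qquad\text{for }j=s,\,s+1,
\]
uniformly for $|m|\leq M$. We integrate $T_x=G_s$ in $x$, starting from a fixed point of the chord. Since $\gamma>1$, this gives
\[
T(x_+-\varepsilon,\,v_++m\sqrt\varepsilon)=\varepsilon^{1-\gamma}\bigl(\tau(m)+o(1)\bigr),\qquad\text{where }\tau(m)=\int_1^\infty\lambda^{-\gamma}g_s(m/\sqrt\lambda)\dd\lambda .
\]
The limit functions $G_j^0(\varepsilon,v)=\varepsilon^{(j+1)/2-A}g_j(v/\sqrt\varepsilon)$ satisfy \eqref{eq:john}, with $\partial_x=-\partial_\varepsilon$. Hence the function $T^0=\varepsilon^{1-\gamma}\tau(v/\sqrt\varepsilon)=\int_\varepsilon^\infty G^0_s(\varepsilon',v)\dd\varepsilon'$ has the partial derivatives $T^0_\varepsilon=-G_s^0$ and $T^0_v=-(s+1)G^0_{s+1}$. Euler's relation $(1-\gamma)T^0=\varepsilon T^0_\varepsilon+\frac12vT^0_v$ now shows that
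\[
\frac{T}{\varepsilon T_x}\longrightarrow\frac{\tau(m)}{g_s(m)}=\frac1{\gamma-1}\Bigl(1+\frac{s+1}2\,m\,\frac{g_{s+1}(m)}{g_s(m)}\Bigr),
\]
uniformly for $|m|\leq M$. By Lemma~\ref{lem:wronski}, the ratio $g_{s+1}/g_s$ is finite and not real. So the limit is positive for $m=0$ and non-real for $m\neq0$. By compactness, it stays away from $(-\infty,0]$.
\end{proof}

We can now carry out the main step.

\begin{proposition}\label{prop:nonzero}
We have $H_s[\varphi](c)\neq0$ for all $c\in J$.
\end{proposition}

\begin{proof}
Suppose that $H_s[\varphi](c)=0$. By \eqref{eq:T}, the function $T$ has a second expression:
\begin{equation}\label{eq:left}
T(x,v)=-(s+1)\int_{-\infty}^vG_{s+1}(x,v')\dd v' .
\end{equation}
Define a real vector field $X=(X_1,X_2)$ on the strip by the equation $T=X_1T_x+X_2T_v$. This is the Newton field of the local diffeomorphism $T$. Its zeros are those of $T$, and its derivative at each zero is the identity. So every zero has index $+1$. We shall compute the winding number of $X$ around the rectangle $[x_-+\varepsilon,x_+-\varepsilon]\times[-V,V]$.

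First consider the side $x=x_+-\varepsilon$. Take $M$ from Lemma~\ref{lem:side}, and let $\varepsilon$ be small. By Rolle's theorem, the zeros of $L_s$ lie between those of $L_{s+1}$. For $v\geq v_++M\sqrt\varepsilon$, both $\Lambda_s$ and $\Lambda_{s+1}$ are therefore positive. Thus $\im T$ and $\im T_x$ are both negative there. For $v\leq v_+-M\sqrt\varepsilon$, the sign of $\Lambda_j$ is $(-1)^j$ for $j=s,s+1$. Using \eqref{eq:left}, we see that $\im T$ and $\im T_x$ both have the sign $(-1)^{s+1}$ there. Lemma~\ref{lem:corner} covers the remaining slopes. In all cases $T/T_x\notin(-\infty,0]$. This means that $X$ is never a nonpositive multiple of $(1,0)$ on this side.

The symmetry $z_2\to-z_2$ replaces $T(x,v)$ with $-T(-x,-v)$, again by \eqref{eq:left}. So, for small $\varepsilon$, the field $X$ is never a nonpositive multiple of $(-1,0)$ on the side $x=x_-+\varepsilon$.

Now fix $\varepsilon$ and let $v\to+\infty$. By \eqref{eq:ends}, the equation that defines $X$ takes the form
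\[
E_{s+1}+o(1)=X_1\bigl(E_s+o(1)\bigr)-\frac{(s+1)X_2}v\bigl(E_{s+1}+o(1)\bigr).
\]
By \eqref{eq:hyp} and Lemma~\ref{lem:wronski}, the numbers $E_s$ and $E_{s+1}$ are linearly independent over $\R$. Hence $X_2/v\to-1/(s+1)$, uniformly in $x$. The same holds for $v\to-\infty$, by \eqref{eq:left}. For large $V$, we therefore have $vX_2<0$ on the sides $v=\pm V$.

Let $\chi$ be the affine function of $x$ with the values $-1$ at $x_-+\varepsilon$ and $+1$ at $x_+-\varepsilon$. Consider the saddle field $Y=(\chi,\,-(1-\chi^2)v)$. The facts just proved show that no convex combination of $X$ and $Y$ vanishes on the boundary of the rectangle. So $X$ has the same winding number as $Y$, namely $-1$. By the Poincar\'e--Hopf theorem, this is the sum of the indices of the zeros of $X$. That sum is nonnegative, and we have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marginal}]
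The function $\varphi_t$ of Lemma~\ref{lem:deform} is the marginal of the admissible function $Fe^{t(z_1-c_0)^2}$. So Proposition~\ref{prop:nonzero} applies to all $\varphi_t$, and it remains to verify condition (ii) of that lemma. By the symmetry $z_1\to-z_1$, we need only consider the right endpoint $b$ of $J$.

We compute $T(x,-\infty)$ along a path that runs down the side $x=x_+-\varepsilon$ from $v=+\infty$ to $v=0$, crosses the strip, and continues down the other side. Taking imaginary parts in \eqref{eq:T} gives
\begin{align*}
N_s[\varphi_t](c)={}&(s+1)\int_0^\infty\Lambda_{s+1}(x_+-\varepsilon,v)\dd v+(s+1)\int_{-\infty}^0\Lambda_{s+1}(x_-+\varepsilon,v)\dd v\\
&-\int_{x_-+\varepsilon}^{x_+-\varepsilon}\Lambda_s(x,0)\dd x .
\end{align*}
Let $c$ be close to $b$. Then the tangent to $\partial\Delta$ has negative slope at $(c,x_+)$ and positive slope at $(c,x_-)$. By Lemma~\ref{lem:side} and its mirror image, the first two integrands are positive when $\varepsilon$ is small enough, depending on $c$ and $t$.

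Let $P$ be the point of $\partial\Delta$ with $z_1=b$. Each line through $P$ of slope $v\in[0,1]$ meets $\Delta$ and leaves it at $P$. By \eqref{eq:hyp}, its polynomial $L_{s+1}$ is positive at $b$. By \eqref{eq:L}, the values $\Lambda_j$ depend continuously on $(c,x,v,t)$ as long as the line meets $\Delta$. So, for $(c,x)$ near $P$, $v\in[0,1]$ and $t\in[0,t_1]$, the value $\Lambda_{s+1}$ has a positive lower bound and $\Lambda_s$ is bounded. The first term is thus at least a positive constant. The third term tends to $0$ as $c\to b$, since $x_+-x_-\to0$. This proves (ii).
\end{proof}

\section{Polars and Barriers}\label{sec:polars}

We return to a complete hyperbolic polynomial $f$ in $d$ variables.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $2\alpha>d+r$, the kernel is a locally integrable function, and Lemma~\ref{lem:slice} applies. Fix $\sigma\in\inte K$ and $x\in D=C\cap\mathcal A$. By Nuij's theorem \cite{Nuij}, $f$ is a limit of polynomials $f_j$ of degree $p$ that are strictly hyperbolic with respect to $x$. The numbers $\lambda_1$ and $\lambda_p$ in \eqref{eq:factor} are continuous. So, for large $j$, the slices $D_j$ of their cones are bounded, and they converge to $D$. By Lemma~\ref{lem:smooth}, the function
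\[
F_j(z)=f_j(z)^{-\alpha}\exp\bigl(\langle z-x,z-x\rangle/j\bigr)
\]
is admissible on $\mathcal A$.

We apply Theorem~\ref{thm:marginal} with $k=d-1$ and $n=d+r-2$, so that $n+1-k=r$. For $\eta\notin\R\sigma$ we take $z_1=\langle\eta,z\rangle$. By \eqref{eq:L}, for each $s\leq r$, the polynomial
\begin{equation}\label{eq:approx}
c\;\longmapsto\;\int_{\sigma^\perp}\langle c\sigma-\eta,\,x+iy\rangle^sF_j(x+iy)\dd y
\end{equation}
has a positive leading coefficient, and its $s$ zeros lie in the interval $\langle\eta,D_j\rangle$. Let $j\to\infty$. By \eqref{eq:decay} and \eqref{eq:slice}, the polynomials \eqref{eq:approx} converge to a positive multiple of $D^s_{c\sigma-\eta}q_\alpha(\sigma)$. The case $s=0$ shows that $q_\alpha\geq0$.

Now let $r\geq1$. If $\eta\in\inte K$, then $\langle\eta,\overline D\rangle$ consists of positive numbers. So the case $s=1$ and $c=0$ gives $D_\eta q_\alpha\geq0$ on $\inte K$. Suppose that $q_\alpha(\sigma)=0$. Then $q_\alpha$ vanishes on $\inte K\cap(\sigma-\inte K)$. This set contains a positive multiple of each point of $\inte K$. By homogeneity $q_\alpha=0$, which is absurd. Hence $q_\alpha(\sigma)>0$, and so $P_\sigma(\sigma)>0$.

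Finally, the case $s=r$ shows that all zeros of $c\mapsto P_\sigma(c\sigma-\eta)$ lie in the real interval $\langle\eta,\overline D\rangle$. Thus $P_\sigma$ is hyperbolic with respect to $\sigma$. These zeros are positive for $\eta\in\inte K$, so such $\eta$ lie in the hyperbolicity cone of $P_\sigma$.
\end{proof}

The first consequence is that $q_\alpha$ is completely log-concave up to a prescribed order, in analogy with the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}.

\begin{corollary}\label{cor:concave}
Let $j\geq0$ and $\alpha>d+j$. For any $\eta_1,\ldots,\eta_j\in\inte K$, the function $g=D_{\eta_1}\cdots D_{\eta_j}q_\alpha$ is positive on $\inte K$, and $g^{1/(\mu-j)}$ is concave there. In particular, for $\alpha>d$, every member $f(\theta)^\alpha e^{-\langle\theta,\sigma\rangle}q_\alpha(\sigma)$ of the hyperbolic exponential family is a log-concave probability density.
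\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $r=j+2$. The quadratic form $\eta\mapsto D_\eta^2g(\sigma)$ is a positive multiple of $D_{\eta_1}\cdots D_{\eta_j}P_\sigma$. Differentiation in a direction of the hyperbolicity cone preserves hyperbolicity and can only enlarge the cone \cite{Ga59}. So this form is hyperbolic with respect to $\sigma$. Put $\mu'=\mu-j>2$. By Euler's relation, the value of the form at $c\sigma+\eta$ equals
\[
\mu'(\mu'-1)\,g\,c^2+2(\mu'-1)\,(D_\eta g)\,c+D_\eta^2g .
\]
The leading coefficient is positive and the discriminant is nonnegative. Hence $g>0$ and $g\,D_\eta^2g\leq(1-1/\mu')(D_\eta g)^2$. This is the concavity of $g^{1/\mu'}$.
\end{proof}

G\"uler \cite{Gu} showed that $-\log f$ is a self-concordant barrier for $C$, in the sense of \cite{NN}. The cubic polars give the corresponding statement for $K$. The inequality \eqref{eq:cubic} below, and its relation to self-concordance, appear in Hildebrand's work on projectively self-concordant barriers \cite{Hi}.

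\begin{corollary}\label{cor:barrier}
For $\alpha>d+1$, the function $B=-\log q_\alpha$ is a logarithmically homogeneous self-concordant barrier for $K$, with parameter $p\alpha-d$.
\end{corollary}

\begin{proof}
The kernel is continuous on $\R^d$ and supported on $K$, so $B\to\infty$ at $\partial K$. The function $B$ is convex by Corollary~\ref{cor:concave}, and $B(t\sigma)=B(\sigma)-\mu\log t$. We must show that $|D_\eta^3B|\leq2(D_\eta^2B)^{3/2}$ at each point $\sigma\in\inte K$.

Write $\eta=\eta_0+t\sigma$ with $D_{\eta_0}B(\sigma)=0$. Define $a\geq0$ by $D_{\eta_0}^2B=\mu(\mu-1)a^2$. For $r=3$, Euler's relation gives
\[
P_\sigma(c\sigma-\eta_0)/q_\alpha(\sigma)=\mu(\mu-1)(\mu-2)(c^3-3a^2c)+D_{\eta_0}^3B .
\]
This cubic is real-rooted, so
\begin{equation}\label{eq:cubic}
|D_{\eta_0}^3B|\leq2\mu(\mu-1)(\mu-2)a^3 .
\end{equation}
Homogeneity gives $D_\eta^2B=D_{\eta_0}^2B+\mu t^2$ and $D_\eta^3B=D_{\eta_0}^3B-6tD_{\eta_0}^2B-2\mu t^3$. Put $\lambda_1=t\pm(\mu-1)a$ and $\lambda_2=t\mp a$. For both choices of sign, $D_\eta^2B=\lambda_1^2+(\mu-1)\lambda_2^2$. By \eqref{eq:cubic}, the number $-\frac12D_\eta^3B$ lies between the two values of $\lambda_1^3+(\mu-1)\lambda_2^3$. Since $\mu\geq2$, we have $|\lambda_1|,|\lambda_2|\leq(D_\eta^2B)^{1/2}$, and the claim follows.
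\end{proof}

\begin{example}[Volumes of spectrahedra]
Let $\mathcal L$ be a space of symmetric $m\times m$ matrices that has dimension $d\geq2$ and contains a positive definite matrix. Let $f$ be the determinant on $\mathcal L$. For $\alpha=(m+1)/2$, the Riesz kernel of the full determinant is constant on the positive semidefinite cone \cite[Section 3]{MSUZ}. The kernel of $f$ is its push-forward under the projection dual to the inclusion of $\mathcal L$. Up to a constant, $q_\alpha(\sigma)$ is thus the volume of the spectrahedron of all covariance matrices with sufficient statistics $\sigma$. The concavity of $q_\alpha^{1/\mu}$ is here Brunn's theorem. Theorem~\ref{thm:main} continues that theorem to higher order: the $r$-th polars of the volume function are hyperbolic whenever $2\leq r<(m+5)/2-d$. \hfill$\diamondsuit$
\end{example}

\section{The Optimal Exponent}\label{sec:optimal}

Let $\alpha(d,r)$ be the least number such that the conclusion of Theorem~\ref{thm:main} holds for all larger exponents and all complete hyperbolic polynomials in $d$ variables.

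\begin{proposition}
For $d\geq2$ and $d+r\geq4$ we have
\[
\frac d2+r-1\;\leq\;\alpha(d,r)\;\leq\;d+r-2 .
\]
In particular, $\alpha(2,r)=r$ for $r\geq2$, and $\alpha(d,r)/r\to1$ as $r\to\infty$ for each $d$.
\end{proposition}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. For $r\geq1$, the lower bound follows from Example~\ref{ex:lorentz}. For $r=0$ it follows from \cite[Theorem 1.9]{SS}, by which the power $f^{-\alpha}$ of the Lorentz polynomial is not completely monotone for $0<\alpha<d/2-1$.
\end{proof}

Likewise, the Lorentz kernel is not log-concave for $d/2-1<\alpha<d/2$. So the bound $\alpha>d$ for log-concavity is also within a factor of two of the truth.

Our proof cannot close this gap as it stands, since both of its parts are tight. On a line, the recursion \eqref{eq:rec} at $c=1$ shows that $(1-w^2)^{-\alpha}$ is not interlacing of order $s\geq3$ when $s-1<\alpha<s$. The next example shows that the loss of one order per dimension is unavoidable, if one only knows that the polynomials $L_s$ are real-rooted on lines.

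\begin{example}
Consider $F(z)=(k+\langle z,z\rangle)\,e^{\langle z,z\rangle/2}$ on $\C^k$. Its integral over $i\R^k$ is zero. On a real line at distance $\rho$ from the origin, it restricts to a multiple of $(k+\rho^2+w^2)e^{w^2/2}$. Put $\beta=k-1+\rho^2$. In terms of the Hermite polynomials ${\rm He}_s$, the polynomial $L_s$ is a positive multiple of
\[
\beta\,{\rm He}_s(c)+s(s-1)\,{\rm He}_{s-2}(c)=\beta c\,{\rm He}_{s-1}(c)-(s-1)(\beta-s)\,{\rm He}_{s-2}(c).
\]
This has $s$ simple real zeros when $\beta>s$, and hence on every line when $s\leq k-2$. So real-rootedness through order $k-2$ does not force the integral to be positive. \hfill$\diamondsuit$
\end{example}

The function in this example has zeros in the tube, so it does not come from a hyperbolic polynomial. We expect that the Lorentz cone is the worst case at every order.

\begin{conjecture}
For all $d\geq2$ and $d+r\geq4$, we have $\alpha(d,r)=d/2+r-1$.
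\end{conjecture}

\end{document}
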